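\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Mb}{\overline M}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\dv}{div}
\title[Torus limits and K\"ahler--Einstein submanifolds]{Torus limits and duality for K\"ahler--Einstein\\ submanifolds of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
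Compact K\"ahler--Einstein submanifolds of complex projective space are
conjectured to be homogeneous. We prove that such a submanifold is a
Hermitian symmetric space if it has a holomorphic involution with an
isolated fixed point. The involution defines a pseudoconvex dual domain.
A limit of a torus action along an edge of a Newton polygon rules out
degeneration at its boundary, and K-semistability then gives homogeneity.
It follows that in every dimension and codimension the toric examples are
exactly products of projective spaces, which settles the toric case of the
conjecture. We also prove the conjecture for all surfaces.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

A K\"ahler metric $\omega$ on a connected complex manifold $M$ of dimension
$n\ge1$ is \emph{projectively induced} if there is a holomorphic immersion
$[s_0:\dots:s_N]\colon M\to\PP^N$, with $N$ finite, such that
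\begin{equation}\label{eq:induced}
 \omega=\ddb\log\sum_{j=0}^N|s_j|^2 .
\end{equation}
It is \emph{K\"ahler--Einstein} if $\Ric\omega=\lambda\omega$ for a constant
$\lambda$. In this normalization $\PP^n$ has $\lambda=n+1$. We call
$(M,\omega)$ \emph{homogeneous} if its holomorphic isometries act
transitively.

Every flag manifold carries a metric with both properties \cite{takeuchi}.
The \emph{homogeneity conjecture} says that there are no other compact
examples; see \cite[Chapter~4]{lz}. Smyth \cite{smyth} and Chern
\cite{chern} proved it in codimension one, Tsukada \cite{tsukada} in
codimension two, and Hano \cite{hano} for complete intersections. Hulin
\cite{hulin2} showed that $\lambda>0$ in every compact example.

In arbitrary codimension, work has concentrated on toric manifolds, where
the expected answer is a product of projective spaces. Arezzo, Loi and
Zuddas \cite{alz} confirmed this for $n\le4$, and Manno and Salis \cite{ms}
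for $n\le6$. Di Scala and Sombra \cite{ds} treated the centrally symmetric
toric Fano manifolds and several further families, and formulated the
general toric statement as a conjecture. These are the strongest earlier
results that we know of.

At a fixed point of a toric manifold, the element $(-1,\dots,-1)$ of the
torus acts as $-1$ on the tangent space. This single symmetry turns out to
be enough.

\begin{theorem}\label{thm:main}
Let $M$ be a compact complex manifold with a projectively induced
K\"ahler--Einstein metric $\omega$. If $M$ has a holomorphic involution with
an isolated fixed point, then $(M,\omega)$ is a Hermitian symmetric space of
compact type.
\end{theorem}

The automorphism group of $M$ is allowed to be finite. For example, a smooth
intersection of two diagonal quadrics in $\PP^{n+2}$, $n\ge2$, meets the
plane $x_3=\dots=x_{n+2}=0$ in four points. They are isolated fixed points
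of the involution that changes the signs of $x_0,x_1,x_2$. So no multiple of
a K\"ahler--Einstein metric on this manifold is induced by any projective
immersion. Hano's theorem covers only the given embedding.

The toric conjecture is a special case.

\begin{corollary}\label{cor:toric}
A compact toric manifold with a projectively induced K\"ahler--Einstein
metric is holomorphically isometric to
$\prod_j(\PP^{n_j},k_j\omega_{FS})$, where the $k_j=(n_j+1)/\lambda$ are
positive integers. Up to a unitary transformation, the immersion is the
Segre--Veronese embedding in a linear subspace.
\end{corollary}

In dimension two no symmetry is needed.

\begin{proposition}\label{prop:surfaces}
A compact complex surface with a projectively induced K\"ahler--Einstein
metric is $\PP^2$ or $\PP^1\times\PP^1$, with a symmetric metric.
\end{proposition}

We do not prove the homogeneity conjecture in general. The example at the
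end of Section~\ref{subsec:twist} shows why our method reaches symmetric
spaces but not all flag manifolds.

The method is adapted from a paper of X.-Y. Li \cite{li} on exponential
polynomial solutions of differential equations. Li twists a solution by a
torus action, passes to a limit supported on an edge of the Newton polytope,
and shows that the limit is incompatible with a property shared by all the
twists. There the property is simplicity of zeros. Here it is
plurisubharmonicity, and the edge belongs to a local Newton polygon.

Several other ideas are borrowed. Polarizing the potential goes back to
Calabi \cite{calabi} and underlies Hulin's work. Restriction to faces of the
global Newton polytope is used in \cite{ds}. Replacing $\bar z$ by $-\bar z$
in a potential is the K\"ahler duality studied by Loi, Mossa and Zuddas
\cite{lmz}. On $\PP^n$ it turns $1+|z|^2$ into $1-|z|^2$, which defines the
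unit ball.

Section~\ref{sec:family} studies the zero divisor of the polarized potential
and defines its \emph{regular} components. Section~\ref{sec:limit} shows
that the involution produces a regular component.
Section~\ref{sec:criterion} turns this into homogeneity and completes the
proof of Theorem~\ref{thm:main}. Sections~\ref{sec:toric}
and~\ref{sec:surfaces} prove Corollary~\ref{cor:toric} and
Proposition~\ref{prop:surfaces}.

\section{A family of twisted kernels}\label{sec:family}

From now on $M$ is compact and $\omega$ is K\"ahler--Einstein of the form
\eqref{eq:induced}. The $s_j$ are sections of an ample line bundle $L$, and
we may take them to be linearly independent. Since $\lambda>0$, the manifold
$M$ is Fano. Hence it is simply connected, its Picard group is torsion free,
$\lambda$ is rational, and $-K_M=\lambda L$.

\subsection{The polarized Einstein equation}
Let $\Mb$ be the conjugate complex manifold. Write $\bar z$ for the point
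$z\in M$ regarded in $\Mb$, and $\bar s_j$ for the conjugate sections. On
$M\times\Mb$ put
\[
 P(z,w)=\sum_j s_j(z)\bar s_j(w),\qquad G=\partial_z\partial_w\log P,
 \qquad D=\dv P=\sum_i m_iD_i ,
\]
with distinct prime divisors $D_i$. The \emph{kernel} $P$ is a holomorphic
section of $L\boxtimes\bar L$. The tensor $G$ is meromorphic, it is
holomorphic off $D$, and $G(z,\bar z)$ is the metric. As $P(z,\bar z)>0$,
the divisor $D$ contains no slice $\{z\}\times\Mb$ or $M\times\{w\}$. So
each $D_i$ maps onto both factors.

\begin{lemma}\label{lem:einstein}
We have $\dv(\det G)=-\lambda D$. Thus $G$ is invertible off $D$, and the
pole order of $\det G$ along $D_i$ is the positive integer
$a_i=\lambda m_i$.
\end{lemma}

\begin{proof}
Choose an integer $k>0$ with $k\lambda$ integral. An isomorphism
$K_M^{-k}\simeq L^{k\lambda}$ and its conjugate make
$(\det G)^kP^{k\lambda}$ a meromorphic function. On the diagonal it is
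positive, and its logarithm is pluriharmonic by the Einstein equation. So it
is constant on the diagonal, and therefore on $M\times\Mb$.
\end{proof}

\subsection{Twisting along a leaf}\label{subsec:twist}
Fix a component $D_0$ of $D$, with multiplicity $m$, pole order
$a=\lambda m$, and reduced local equation $q$.

\smallskip
\noindent\textbf{Levi form.}\enspace
The \emph{Levi form} is the restriction of $\partial_z\partial_wq$ to
$\ker\partial_zq\times\ker\partial_wq$. Let $r$ be its generic rank on
$D_0$. Let $D_0^\circ\subset D_0$ be the dense Zariski open set of points
that lie on no other component and at which $\partial_zq\ne0$,
$\partial_wq\ne0$ and the rank is $r$. On $D_0^\circ$ the Levi form has
kernels $K\subset TM$ and $K'\subset T\Mb$ of dimension $n-1-r$.

\smallskip
\noindent\textbf{Leaves.}\enspace
The form $\theta=\partial_zq|_{D_0^\circ}$ has kernel
$\ker\partial_zq\oplus\ker\partial_wq$, and the null space of $d\theta$ on
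this kernel is $K\oplus K'$. So $K\oplus K'$ is the Cauchy characteristic
distribution of $\ker\theta$, and it is integrable. Both projections have
constant rank $n-1-r$ on a leaf, so the leaf is locally a product
$F\times F'$.

For fixed $w$, the rational map $z\mapsto[\partial_wq(z,w)]$ on
$\{q(\cdot,w)=0\}$ has differential with kernel $K$. Hence $F$ is an open
piece of an algebraic subvariety, and on $F\times F'$ the line
$\C\,\partial_wq$ depends only on $w$. In the same way $F'$ is algebraic and
the line $\C\,\partial_zq$ depends only on $z$.

\begin{lemma}\label{lem:normal}
Near $(z_0,w_0)\in D_0^\circ$ there are coordinates
$(x,\xi,y)\in\C\times\C^r\times\C^{n-1-r}$ on $M$ and $(x',\xi',y')$ on
$\Mb$ with the following properties. The leaf is given by $F=\{x=\xi=0\}$
and $F'=\{x'=\xi'=0\}$, and $x$ is a unit multiple of $q(\cdot,w_0)$. If
$x,x'$ have weight $2$, $\xi,\xi'$ have weight $1$ and $y,y'$ have weight
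$0$, then
\begin{equation}\label{eq:normal}
 P=A(y,y')\,(x+x'+B)^m+\text{terms of weight greater than }2m .
\end{equation}
Here $A$ has no zeros, $B$ is a quadratic form in $(\xi,\xi')$ with
coefficients depending on $(y,y')$, and $\partial_\xi\partial_{\xi'}B$ is
invertible.
\end{lemma}

\begin{proof}
Take $x=q(\cdot,w_0)$ and $x'=q(z_0,\cdot)$, and complete them to
coordinates in which $F$ and $F'$ are as stated. Along the leaf, $q$
vanishes, $\partial_zq$ is a multiple of $dx$, and $\partial_wq$ is a
multiple of $dx'$. Therefore
\[
 q=\alpha(y,y')x+\beta(y,y')x'+q_2+\text{terms of weight at least }3,
\]
where $\alpha,\beta$ are units and $q_2$ is quadratic in $(\xi,\xi')$. The
matrix $\partial_\xi\partial_{\xi'}q_2$ is invertible because the Levi form
has rank $r$.

Move the base point along a curve in $D_0^\circ$ transverse to $\ker\theta$.
The nearby leaves are products of graphs
\[
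 x=\varepsilon b(y)+O(\varepsilon^2),\ \ \xi=O(\varepsilon)
 \qquad\text{and}\qquad
 x'=\varepsilon b'(y')+O(\varepsilon^2),\ \ \xi'=O(\varepsilon),
\]
with $b(0)\ne0$. Since $q$ vanishes on them, $\alpha b+\beta b'=0$. After
replacing $x$ by $x/b(y)$ and $x'$ by $-x'/b'(y')$ we have $\alpha=\beta$.
As $P$ is a unit times $q^m$, this gives \eqref{eq:normal}.
\end{proof}

For a local holomorphic vector field $X$ on $M$, we get
\begin{equation}\label{eq:leading}
 X^mP=m!\,A\,(Xx)^m\qquad\text{on }F\times F',
\end{equation}
and similarly for vector fields on $\Mb$. So $A$ is determined up to factors
depending on $y$ alone or on $y'$ alone, and the form
$\partial_y\partial_{y'}\log A$ is intrinsic.

\begin{lemma}\label{lem:regular}
We have $a\le r+2$. If $a=r+2$, then $G^{-1}$ has no pole along $D_0$. If
$a<r+2$, then $\partial_y\partial_{y'}\log A$ is degenerate at every point
of $D_0^\circ$.
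\end{lemma}

\begin{proof}
Twist both factors by $(x,\xi,y)\mapsto(\tau^2x,\tau\xi,y)$, and let
$G_\tau$ be the pullback of $G$. As $\tau\to0$, the twist of $P$ divided by
$\tau^{2m}$ converges to $A(x+x'+B)^m$. At $\xi=\xi'=0$, $x=1$, $x'=0$, the
matrix $G_\tau$ therefore converges to the block diagonal matrix with blocks
\[
 -m,\qquad m\,\partial_\xi\partial_{\xi'}B,\qquad
 \partial_y\partial_{y'}\log A .
\]
By Lemma~\ref{lem:einstein}, $\det G_\tau$ is a unit times
$\tau^{2(r+2)-2a}$ at these points. Hence $a\le r+2$, with equality exactly
when the last block is invertible. In that case $G^{-1}=EG_\tau^{-1}E$,
where $E=\operatorname{diag}(\tau^2,\tau I,I)$, stays bounded. So $G^{-1}$
is bounded along a transverse curve through each point of $D_0^\circ$, and
it has no pole along $D_0$.
\end{proof}

We call $D_0$ \emph{regular} if $a=r+2$. A component with $r=n-1$ is
regular, since the last block is then empty.

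For $\PP^n$ we have $r=n-1$ and $a=n+1$. For a quadric of dimension $n\ge3$
we have $r=n-2$ and $a=n$. Both are regular. For the flag threefold in
$\PP^2\times\PP^2$ with $L=\mathcal O(1,1)$, the divisor $D$ has two
components, each with $r=1$ and $a=2$. Neither is regular.

\subsection{Null leaves}

\begin{lemma}\label{lem:null}
If $D_0$ is not regular, a dense Zariski open subset of $D_0$ has an
intrinsic foliation by products $\Lambda\times\Lambda'\subset F\times F'$
with $\dim\Lambda\ge1$. On each of them $A$ is a function of $y$ times a
function of $y'$. The sets $\Lambda\times\{w\}$ are locally the fibres of a
rational map on $D_0$.
\end{lemma}

\begin{proof}
Choose rational frames of $L$ and $\bar L$, and a rational vector field $X$
with $Xq\not\equiv0$ on $D_0$. By \eqref{eq:leading}, the rational function
$\widehat A=X^mP|_{D_0}$ can be used in place of $A$. So the closed two-form
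$\sum\partial_{y_i}\partial_{y'_j}\log A\;dy_i\wedge dy'_j$ on the leaves
has constant rank on a dense Zariski open set. Its kernel $K_1\oplus K_1'$
is integrable, and $K_1\ne0$ by Lemma~\ref{lem:regular}. As before, the
leaves of this kernel are local products $\Lambda\times\Lambda'$, and
$\partial_y\partial_{y'}\log A$ vanishes on them.

Finally, consider the rational map
\[
 (z,w)\longmapsto\bigl(w,\ [\partial_wq],\ K',\ d\log\widehat A|_{K'}\bigr).
\]
Its first two entries have fibres $F\times\{w\}$. On such a fibre
$K'=T_wF'$ is constant, and the last entry is $\partial_{y'}\log A$ up to a
constant. So the differential of the map has kernel $K_1$.
\end{proof}

\section{Pseudoconvexity in the limiting domain}\label{sec:limit}

This section proves the following statement.

\begin{proposition}\label{prop:exists}
If a holomorphic isometry $\sigma$ of $M$ fixes a point $o$ and
$d\sigma_o=-1$, then $D$ has a regular component.
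\end{proposition}

\subsection{The dual domain}
An isometry is determined by its $1$-jet, so $\sigma^2=1$. We have
$\sigma^*L\simeq L$, and two Hermitian metrics on $L$ with the same
curvature are proportional. Hence $\sigma$ has an isometric lift to $L$ that
acts trivially on the fibre over $o$. This lift is an involution, and
polarization gives $P(\sigma z,\sigma w)=P(z,w)$. The \emph{dual kernel}
\[
 R(z,w)=P(z,\sigma w)
\]
is therefore Hermitian, that is, real on the diagonal. Everything in
Section~\ref{sec:family} carries over to $R$ by the automorphism
$1\times\sigma$. We keep the same notation and look for a regular component
of $\dv R$.

Let $\Omega$ be the component of $\{z:R(z,\bar z)>0\}$ that contains $o$,
and put
\[
 \omega^*=-\ddb\log R(z,\bar z).
\]
This form equals $\omega$ at $o$, because $d\sigma_o=-1$. By
Lemma~\ref{lem:einstein} it is nondegenerate on $\Omega$. So it is a
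K\"ahler metric on $\Omega$, and $\Ric\omega^*=-\lambda\omega^*$. The
function $\log(P/R)$ exhausts $\Omega$ and has complex Hessian
$\omega+\omega^*$. Thus $\Omega$ is Stein.

\begin{lemma}\label{lem:boundary}
The semialgebraic set $Z=\partial\Omega$ has real dimension $2n-1$.
\end{lemma}

\begin{proof}
Otherwise $Z$ does not separate $M$, and $\Omega=M\setminus Z$. If
$\dim Z<2n-2$, a general complete intersection curve misses $Z$, which is
impossible for a Stein complement. So $\dim Z=2n-2$.

Near a general point of a stratum of this dimension, $Z$ has a transverse
complex line and is the graph of a continuous function of $n-1$ complex
variables. By Hartogs' theorem \cite{hartogs}, a continuous function whose
graph has pseudoconvex complement is holomorphic. Hence $Z=\{z_1=0\}$ in
suitable coordinates.

By Lemma~\ref{lem:einstein}, the reciprocal of the density of
$(\omega^*)^n$ extends real analytically across $Z$ and vanishes there. It
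is nonnegative, so it is $O(|z_1|^2)$. The density is thus at least
$c|z_1|^{-2}$ with $c>0$.

On the other hand, the Schwarz lemma for volume forms
\cite[Sect.~2.4]{kobayashi} bounds the volume form of a negative
K\"ahler--Einstein metric on $\Delta^*\times\Delta^{n-1}$ by a constant
times the Poincar\'e volume form. The density is therefore
$O(|z_1|^{-2}(\log|z_1|)^{-2})$, a contradiction.
\end{proof}

Choose a real analytic hypersurface $Z_0\subset\partial\Omega$ whose
diagonal copy lies in one component $D_0$ of $\dv R$. This copy is totally
real of maximal dimension in $D_0$. So it is Zariski dense in $D_0$, and
$D_0$ is invariant under $(z,w)\mapsto(\bar w,\bar z)$.

We shall show that $D_0$ is regular. Assume from now on that it is not.

\subsection{A family of curves along the boundary}
Shrink $Z_0$ so that its diagonal copy lies in the open set of
Lemma~\ref{lem:null}. The conjugation exchanges the two factors of the
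intrinsic foliation, so $\Lambda'=\overline\Lambda$ at these points.

\begin{lemma}\label{lem:family}
There are a proper holomorphic submersion $x=t+iu\colon\Sigma\to\Delta$ from
a surface to a disk about $0$, with connected fibres $\Gamma_x$, a
holomorphic section $p_0$, and a holomorphic map $\iota\colon\Sigma\to M$
that is nonconstant on each fibre, such that:
\begin{enumerate}
\item $\iota(p_0(x))\in\Omega$ for $u>0$;
\item $R(\iota(p),\overline{\iota(p)})=u^mQ(p)$, where $Q$ is real analytic;
\item $Q=c(t)|h|^2$ on $\Gamma_t$ for real $t$, where $c>0$ is analytic and
$h$ is a holomorphic section of $\iota^*L$ with no zero on $p_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an arc of a real algebraic curve in $Z_0$, transverse to the complex
tangent spaces of $Z_0$. Its complexification is an algebraic curve
$\mathcal B\subset D_0$.

By Lemma~\ref{lem:null}, the leaves $\Lambda$ through the points of
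$\mathcal B$ form an algebraic family over $\mathcal B$ with a tautological
section. Cut this family by general hypersurfaces containing the section
until the fibres are curves. Take the component containing the section,
compactify, and resolve singularities. This gives a smooth projective
surface, fibred over a model of $\mathcal B$, with a section and a morphism
$\iota$ to $M$. Its general fibre is smooth, and it is connected because
there is a section.

Restrict to a small disk about a general point of the arc, with a coordinate
$x$ that is real on the arc. The curve $\iota\circ p_0$ crosses $Z_0$
transversally, and $\Omega$ contains at least one side of $Z_0$. So (1)
holds after replacing $x$ by $-x$ if necessary.

Let $x'$ be the conjugate coordinate on $\overline\Sigma$. For real $t$, a
neighbourhood of $p_0(t)$ in $\Gamma_t$ is mapped into a leaf $\Lambda$, and
$\Lambda\times\overline\Lambda\subset D_0$. Hence the pullback of $R$
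vanishes on $\Gamma_t\times\overline{\Gamma_t}$, and so on the connected
hypersurface $x=x'$ of $\Sigma\times\overline\Sigma$. By transversality it
vanishes there to order exactly $m$. Write it as
\[
 \Bigl(\frac{x-x'}{2i}\Bigr)^mQ(p,p'),
\]
with $Q$ holomorphic and Hermitian. This gives (2). Transversality and (1)
also give $Q(p_0(t),\overline{p_0(t)})>0$.

Near the section, the restriction of $Q$ to
$\Gamma_t\times\overline{\Gamma_t}$ is the pullback of $A$ times a function
of $p$, as in \eqref{eq:leading}. By Lemma~\ref{lem:null} it is a function
of $p$ times a function of $p'$. Analytic continuation yields
\[
 Q(p,p')\,Q\bigl(p_0(t),\overline{p_0(t)}\bigr)
 =Q\bigl(p,\overline{p_0(t)}\bigr)\,Q\bigl(p_0(t),p'\bigr)
 \qquad\text{on }\Gamma_t\times\overline{\Gamma_t}.
\]
Trivialize $\iota^*L$ along $p_0$, and put
$h(p)=Q(p,\overline{p_0(\bar x)})$ with $x=x(p)$. This section is
holomorphic, and (3) follows.
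\end{proof}

Move the centre of $\Delta$ to a general real point and shrink $\Delta$.
Then the zeros of $h$ form finitely many disjoint sections. Near each of
them choose coordinates $(x,\eta)$ and a frame in which $h=\eta^e$, $e\ge1$.
We obtain a convergent expansion
\begin{equation}\label{eq:expansion}
 Q=c(t)|\eta|^{2e}+\sum_{j\ge1}\sum_{k,l\ge0}
 c_{jkl}(t)\,u^j\eta^k\bar\eta^l .
\end{equation}
By avoiding countably many more centres, we arrange that $c_{jkl}(0)\ne0$
whenever $c_{jkl}\not\equiv0$.

Let $\mathcal U$ be the component of $\{u>0,\ Q>0\}$ that contains $p_0(x)$
for $u>0$. Then $\iota(\mathcal U)\subset\Omega$, so in every holomorphic
frame
\begin{equation}\label{eq:psh}
 -m\log u-\log Q\quad\text{is plurisubharmonic on }\mathcal U .
\end{equation}
Fix small disks $|\eta|<\varepsilon_0$ about the zeros of $h$. If $\Delta$
is small enough, $\mathcal U$ contains every point with $u>0$ outside these
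disks.

\subsection{An edge of the Newton polygon}

\begin{lemma}\label{lem:edge}
At some zero of $h$, the expansion \eqref{eq:expansion} has a nonzero term
with $k+l<2e$.
\end{lemma}

\begin{proof}
Otherwise $Q=|\eta|^{2e}(c(t)+O(u))$ near every zero. Fix a small $x$ with
$u>0$. Then $\Gamma_x\setminus\{h=0\}$ lies in $\mathcal U$, and
$-\log(Q/|h|^2)$ is bounded and subharmonic on it. This function extends
subharmonically to the compact curve $\Gamma_x$, so it is constant. But its
complex Hessian is $\iota^*\omega^*$, which is not identically zero.
\end{proof}

Work at such a zero, and consider the Newton polygon of $Q$ in the exponents
$(j,k+l)$. The edge that starts at the vertex $(0,2e)$ is determined by
\[
 \delta=\min\Bigl\{\frac{j}{2e-k-l}:\ k+l<2e,\ c_{jkl}\not\equiv0\Bigr\}>0 .
\]
Twist by the holomorphic maps $(x,\eta)\mapsto(\tau x,\tau^\delta\eta)$ with
$\tau>0$. Every term of \eqref{eq:expansion} has weight
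$j+\delta(k+l)\ge2e\delta$. So as $\tau\to0$, the twist of $Q$ divided by
$\tau^{2e\delta}$ converges locally uniformly to
\begin{equation}\label{eq:initial}
 Q_0(u,\eta)=c(0)|\eta|^{2e}
 +\sum_{\substack{j\ge1\\ j+\delta(k+l)=2e\delta}}
 c_{jkl}(0)\,u^j\eta^k\bar\eta^l .
\end{equation}
The last sum is finite and nonzero, and each of its terms has $k+l<2e$. The
limit does not depend on $t$, and
$Q_0(\tau u,\tau^\delta\eta)=\tau^{2e\delta}Q_0(u,\eta)$.

Let $\kappa\ge0$ be the least number such that $Q_0(1,\eta)>0$ for
$|\eta|>\kappa$. Then $Q_0>0$ on the connected set
\[
 W=\{(x,\eta):u>0,\ |\eta|>\kappa u^\delta\}.
\]

\begin{lemma}\label{lem:limitpsh}
The function $\Theta=-m\log u-\log Q_0$ is plurisubharmonic on $W$.
\end{lemma}

\begin{proof}
Let $C>1$, $0<u<1$ and $Cu^\delta\le|\eta|\le\varepsilon_0$. A nonzero term
of \eqref{eq:expansion} with $k+l<2e$ satisfies
\[
 u^j|\eta|^{k+l}\le C^{-1}u^{\,j-\delta(2e-k-l)}|\eta|^{2e},
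\]
and the power of $u$ on the right is nonnegative. The remaining terms with
$j\ge1$ sum to $O(u|\eta|^{2e})$. Hence $Q>0$ on this region when $C$ is
large and $|x|$ is small, and so the region lies in $\mathcal U$.

Take a compact connected subset of $W$ that meets
$\{|\eta|\ge Cu^\delta\}$. For small $\tau$, its twisted image meets
$\mathcal U$, and $Q>0$ on that image by uniform convergence. So the image
lies in $\mathcal U$. Such compact sets exhaust $W$. By \eqref{eq:psh},
$\Theta$ is a locally uniform limit of plurisubharmonic functions.
\end{proof}

\subsection{The contradiction}
The model case is $Q_0=|\eta|^2-u$, for which $W=\{|\eta|^2>u>0\}$ is not
pseudoconvex. The general case uses the same concavity of $\log u$.

\begin{proof}[Proof of Proposition~\ref{prop:exists}]
Suppose first that $\kappa=0$. The function
$-\log(Q_0(1,\eta)/|\eta|^{2e})$ is subharmonic on $\C\setminus\{0\}$ and
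tends to $-\log c(0)$ at infinity. Its circular means are convex in
$\log|\eta|$, so they are at least $-\log c(0)$. By \eqref{eq:initial},
\[
 Q_0(1,\eta)/|\eta|^{2e}=|\eta|^{-\nu}\bigl(T(\arg\eta)+o(1)\bigr)
 \qquad(\eta\to0),
\]
where $\nu\ge1$ and $T$ is a nonzero trigonometric polynomial. The bracket
is a trigonometric polynomial of bounded degree whose coefficients converge
to those of $T$. Mahler's inequality bounds the mean of its logarithm from
below. So the circular means tend to $-\infty$ as $\eta\to0$, a
contradiction.

Now suppose that $\kappa>0$. Choose $\eta_0$ with $|\eta_0|=\kappa$ and
$Q_0(1,\eta_0)=0$. For $0<\varepsilon\le1$, define on the strip
$1/2\le u\le3/2$ the holomorphic function
\[
 \eta_\varepsilon(x)=\eta_0\exp\bigl(\varepsilon-i\delta(x-i)\bigr),
 \qquad\text{so that}\qquad
 |\eta_\varepsilon(x)|=\kappa e^{\varepsilon+\delta(u-1)} .
\]
Since $u-1\ge\log u$, its graph lies in $W$. The function
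$\Theta(x,\eta_\varepsilon(x))$ is subharmonic and periodic in $t$, so it
attains its maximum on the boundary of the strip. There $u-1>\log u$, and
the boundary values are bounded independently of $\varepsilon$. Yet the
value at $x=i$ is $-\log Q_0(1,e^\varepsilon\eta_0)$, which tends to
$+\infty$ as $\varepsilon\to0$.

Both cases are impossible, so $D_0$ is regular.
\end{proof}

\section{A criterion for homogeneity}\label{sec:criterion}

We return to the kernel $P$. This section uses no involution until its last
proof.

\begin{proposition}\label{prop:criterion}
If $(M,\omega)$ is irreducible as a Riemannian manifold and $D$ has a
regular component, then $(M,\omega)$ is homogeneous.
\end{proposition}

Since $M$ is Fano, each $D_i$ is the divisor of a section $q_i$ of a bundle
$L_i\boxtimes\bar L_i'$. We have $L=\sum m_iL_i$. The sections
$q_i(\cdot,w)$ generate $L_i$, because $q_i(z,\bar z)\ne0$. Let $P_*$ be the
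product of the $q_i^{m_i}$ over the components that are not regular, and let
$L_*$ be the corresponding sum of the $m_iL_i$.

\subsection{A bound from K-semistability}
Let $v$ be a positive multiple of the order of vanishing along a prime
divisor over $M$, and let $\ld(v)$ be its log discrepancy. Take a basis
$(e_\alpha)$ of $H^0(M,kL)$ compatible with the filtration defined by $v$.
Then $v(e_\alpha)=O(k)$, and the limit
\[
 S(v)=\lim_{k\to\infty}\frac{1}{k\,h^0(kL)}\sum_\alpha v(e_\alpha)
\]
exists \cite{bj}. A K\"ahler--Einstein Fano manifold is K-semistable
\cite{berman}. The valuative criterion of Fujita \cite{fujita} and C.~Li
\cite{chili} then gives
\begin{equation}\label{eq:semistable}
 \lambda S(v)\le\ld(v).
\end{equation}

Let $V_k\subset H^0(M,kL)$ be spanned by the monomials of degree $k$ in the
$s_j$. The map from $M$ to the normalization of its image in $\PP^N$ is
finite and unramified, hence \'etale. It has degree one because
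$\chi(\mathcal O_M)=1$. So $V_k$ has codimension $O(k^{n-1})$, and $S(v)$
can equally be computed from bases of $V_k$.

\begin{lemma}\label{lem:notbig}
If $D$ has a regular component, then $L_*$ is not big.
\end{lemma}

\begin{proof}
Let $D_0$ be regular, so that $\lambda m=r+2$, and use the coordinates of
Lemma~\ref{lem:normal}. The weights define monomial valuations $v$ on $M$
and $v'$ on $\Mb$, centred on the Zariski closures of $F$ and $F'$. Both
have log discrepancy $r+2$. By \eqref{eq:semistable},
\begin{equation}\label{eq:upper}
 S(v)+S(v')\le2m .
\end{equation}

Choose bases $(e_\alpha)$ of $V_k$ and $(e'_\beta)$ of $\overline{V_k}$
compatible with $v$ and $v'$, and write
\[
 P^k=\sum_{\alpha,\beta}c_{\alpha\beta}\,e_\alpha(z)e'_\beta(w).
\]
The multinomial theorem shows that $P^k$ is a positive definite Hermitian
tensor on $V_k$. So the matrix $(c_{\alpha\beta})$ is invertible, and there
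is a permutation $\varpi$ with $c_{\alpha\varpi(\alpha)}\ne0$ for all
$\alpha$. The initial forms of the products $e_\alpha e'_\beta$ are linearly
independent, and $P^k$ has weight $2mk$ by \eqref{eq:normal}. Hence
\begin{equation}\label{eq:matching}
 v(e_\alpha)+v'(e'_{\varpi(\alpha)})\ge2mk\qquad\text{for all }\alpha .
\end{equation}

Suppose that $L_*$ is big. Then so is $L-mL_0$, and some multiple
$j(L-mL_0)$ has a nonzero section that vanishes on $F$. Multiply it by
$q_0(\cdot,w_0)^{mj}$, which has value $2mj$ under $v$. We obtain a nonzero
$s\in H^0(M,jL)$ with $v(s)=(2m+2\varepsilon)j$ for some $\varepsilon>0$.

Fix $\rho\in(0,1)$ with $(1-\rho)(2m+2\varepsilon)>2m+\varepsilon$, and put
$l=\lfloor(1-\rho)k/j\rfloor$. For large $k$, every element of
$s^lH^0(M,(k-lj)L)$ has value at least $(2m+\varepsilon)k$. This subspace
has dimension $(\rho^n+o(1))h^0(kL)$. So a proportion at least $\rho^n+o(1)$
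of the $e_\alpha$ satisfy $v(e_\alpha)\ge(2m+\varepsilon)k$. Use this bound
and $v'\ge0$ for those indices, and \eqref{eq:matching} for the others.
Averaging gives $S(v)+S(v')\ge2m+\varepsilon\rho^n$, contrary to
\eqref{eq:upper}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
By Lemmas~\ref{lem:einstein} and~\ref{lem:regular}, the tensor $G^{-1}$ is
holomorphic wherever $P_*\ne0$.

Suppose that some component is not regular. The sections $P_*(\cdot,w)$ have
no common zero, and they define a nonconstant morphism $f$ from $M$ to a
projective space. By Lemma~\ref{lem:notbig}, its general fibre has dimension
strictly between $0$ and $n$. Near a general point choose coordinates
$z_1,\dots,z_n$ such that $z_1,\dots,z_d$ are pulled back by $f$ and their
level sets are the fibres.

Let $p$ be a point of this chart, and let $Y$ be the connected component of
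the fibre through $p$. The section $P_*(\cdot,\bar p)$ does not vanish at
$p$, so it has no zero on $Y$. For $l\le d$, the form $dz_l$ is defined
along all of $Y$. Thus
\[
 z\longmapsto G^{-1}(z,\bar p)(dz_l,d\bar z_k)
\]
is holomorphic on the compact manifold $Y$, and so it is constant. In terms
of the metric, $\partial_jg^{l\bar k}(p)=0$ for $l\le d<j$ and all $k$. The
Christoffel symbols therefore satisfy
\[
 \Gamma^l_{ij}=-\sum_kg_{i\bar k}\,\partial_jg^{l\bar k}=0
 \qquad(l\le d<j,\ 1\le i\le n).
\]
So $\ker df$ is parallel on an open set. The metric is real analytic and $M$
is simply connected, so the holonomy group equals the local holonomy group
\cite[Vol.~I, Ch.~II, Sect.~10]{kn}. It is then reducible, contrary to the
hypothesis.

Hence every component is regular, and $G^{-1}$ is holomorphic on
$M\times\Mb$. For each $p\in M$, the tensor $G^{-1}(\cdot,\bar p)$ provides
$n$ global holomorphic vector fields that span $T_pM$. So $\Aut^0(M)$ is
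transitive. By Matsushima's theorem \cite{matsushima} it is reductive, and
the identity component of the isometry group is a maximal compact subgroup.
A maximal compact subgroup acts transitively on a projective homogeneous
space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Bando and Mabuchi \cite{bm}, every compact subgroup of $\Aut(M)$
preserves some K\"ahler--Einstein metric, and all such metrics with the same
Einstein constant are equivalent under $\Aut^0(M)$. After conjugating the
involution $\sigma$, we may therefore assume that it preserves $\omega$. At
an isolated fixed point $o$ we have $d\sigma_o=-1$.

The de Rham decomposition writes $M$ as a product of irreducible K\"ahler
manifolds \cite[Vol.~II, Ch.~IX, Sect.~8]{kn}. Each factor through $o$ is
compact, K\"ahler--Einstein and projectively induced. It is preserved by
$\sigma$, since it is totally geodesic and $d\sigma_o=-1$. By
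Propositions~\ref{prop:exists} and~\ref{prop:criterion}, each factor is
homogeneous. The conjugates of $\sigma$ then give a holomorphic symmetry at
every point. So $M$ is Hermitian symmetric, and it is of compact type
because $\lambda>0$.
\end{proof}

\section{Proof of Corollary~\ref{cor:toric}}\label{sec:toric}

\begin{proof}
Near a fixed point, the torus acts as the diagonal matrices act on $\C^n$.
So the element $-1$ has an isolated fixed point, and
Theorem~\ref{thm:main} shows that $M$ is a product of irreducible Hermitian
symmetric spaces $M_j$.

The group $\Aut^0(M)=\prod_j\Aut^0(M_j)$ has rank at least $n$. By Cartan's
list, the rank of $\Aut^0(M_j)$ is at most $\dim M_j$, with equality only
for a projective space. Thus $M_j=\PP^{n_j}$, with metric $k_j\omega_{FS}$.
Here $k_j$ is the degree of $L$ on a line of this factor, and the Einstein
equation gives $\lambda k_j=n_j+1$. The Segre--Veronese embedding induces
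this metric, and Calabi's rigidity theorem \cite{calabi} gives the last
assertion.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also applies to germs with $\lambda>0$. By
\cite{hulin1}, a K\"ahler--Einstein germ in $\PP^N$ extends to a complete
immersed K\"ahler--Einstein manifold. If $\lambda>0$, the extension is
compact and simply connected, and local isometries extend to it by
analyticity. So such a germ is an open piece of a Hermitian symmetric space
whenever it has a potential invariant under $z\mapsto-z$. This covers the
rotation invariant germs studied in \cite{ms}, for which Salis \cite{salis}
proved that $\lambda>0$.
\end{remark}

\section{Surfaces}\label{sec:surfaces}

We use the classification of del Pezzo surfaces \cite[Chapter~8]{dolgachev}.
Theorem~\ref{thm:main} handles all but two degrees, and
Proposition~\ref{prop:criterion} handles those two.

\begin{proof}[Proof of Proposition~\ref{prop:surfaces}]
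The surface $M$ is del Pezzo. If $K_M^2\notin\{2,3\}$, it has an involution
with an isolated fixed point, as follows.
\begin{itemize}
\item If $K_M^2\ge6$, then $M$ is toric.
\item If $K_M^2=5$, then $M$ is the blowup of $\PP^2$ at four points. The
projective involution that exchanges them in two pairs has an isolated fixed
point, which is none of the four.
\item If $K_M^2=4$, then $M$ is an intersection of two diagonal quadrics, as
in Section~\ref{sec:introduction}.
\item If $K_M^2=1$, the base point of $|-K_M|$ is an isolated fixed point of
the Bertini involution.
\end{itemize}
In these cases Theorem~\ref{thm:main} applies, and the compact Hermitian
symmetric surfaces are $\PP^2$ and $\PP^1\times\PP^1$.

Suppose that $K_M^2\in\{2,3\}$. Then $M$ is neither a product nor
homogeneous. By Proposition~\ref{prop:criterion} no component of $D$ is
regular, so every component has $r=0$.

For general $w$, the divisor $H_w$ of $P(\cdot,w)$ contains none of the
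finitely many $(-1)$-curves. Every other irreducible curve on $M$ has
anticanonical degree at least two. Since $-K_M=\sum a_iL_i$ with positive
integers $a_i$, the bound $K_M^2\le3$ forces the support of $H_w$ to be
irreducible.

Take a leaf $F\times F'$ through a general point of $D$. As $r=0$, both $F$
and $F'$ are curves. For all $w\in F'$ near the base point, the support of
$H_w$ is the Zariski closure of $F$. These divisors are linearly equivalent,
so they are equal, and the sections $P(\cdot,w)$ are proportional. The $s_j$
are linearly independent, so $[\bar s_0:\dots:\bar s_N]$ is constant on
$F'$. This is impossible for an immersion.
\end{proof}

\section*{Declaration of AI assistance}
This paper, including its proofs, was written by an AI system. The proofs
have not been formally verified.

\begin{thebibliography}{99}
\bibitem{alz} C. Arezzo, A. Loi and F. Zuddas, \emph{On homothetic balanced
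metrics}, Ann. Global Anal. Geom. 41 (2012), 473--491.
\bibitem{bm} S. Bando and T. Mabuchi, \emph{Uniqueness of Einstein K\"ahler
metrics modulo connected group actions}, Adv. Stud. Pure Math. 10 (1987),
11--40.
\bibitem{berman} R. J. Berman, \emph{K-polystability of $\mathbb Q$-Fano
varieties admitting K\"ahler--Einstein metrics}, Invent. Math. 203 (2016),
973--1025.
\bibitem{bj} H. Blum and M. Jonsson, \emph{Thresholds, valuations, and
K-stability}, Adv. Math. 365 (2020), 107062.
\bibitem{calabi} E. Calabi, \emph{Isometric imbedding of complex manifolds},
Ann. of Math. 58 (1953), 1--23.
\bibitem{chern} S.-S. Chern, \emph{Einstein hypersurfaces in a K\"ahlerian
manifold of constant holomorphic curvature}, J. Differential Geom. 1 (1967),
21--31.
\bibitem{ds} A. J. Di Scala and M. Sombra, \emph{K\"ahler--Einstein toric
submanifolds of the projective space}, preprint, 2025.
\bibitem{dolgachev} I. V. Dolgachev, \emph{Classical algebraic geometry},
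Cambridge University Press, 2012.
\bibitem{fujita} K. Fujita, \emph{A valuative criterion for uniform
K-stability of $\mathbb Q$-Fano varieties}, J. Reine Angew. Math. 751
(2019), 309--338.
\bibitem{hano} J. Hano, \emph{Einstein complete intersections in complex
projective space}, Math. Ann. 216 (1975), 197--208.
\bibitem{hartogs} F. Hartogs, \emph{\"Uber die aus den singul\"aren Stellen
einer analytischen Funktion mehrerer Ver\"anderlichen bestehenden Gebilde},
Acta Math. 32 (1909), 57--79.
\bibitem{hulin1} D. Hulin, \emph{Sous-vari\'et\'es complexes d'Einstein de
l'espace projectif}, Bull. Soc. Math. France 124 (1996), 277--298.
\bibitem{hulin2} D. Hulin, \emph{K\"ahler--Einstein metrics and projective
embeddings}, J. Geom. Anal. 10 (2000), 525--528.
\bibitem{kobayashi} S. Kobayashi, \emph{Hyperbolic complex spaces},
Springer, 1998.
\bibitem{kn} S. Kobayashi and K. Nomizu, \emph{Foundations of differential
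geometry}, Vols.~I and~II, Interscience, 1963 and 1969.
\bibitem{chili} C. Li, \emph{K-semistability is equivariant volume
minimization}, Duke Math. J. 166 (2017), 3147--3218.
\bibitem{li} X.-Y. Li, \emph{Torus actions and duality for exponential
polynomial solutions of linear differential equations}, arXiv preprint,
November 2026.
\bibitem{lmz} A. Loi, R. Mossa and F. Zuddas, \emph{K\"ahler duality and
projective embeddings}, preprint, 2024.
\bibitem{lz} A. Loi and M. Zedda, \emph{K\"ahler immersions of K\"ahler
manifolds into complex space forms}, Lecture Notes of the Unione Matematica
Italiana 23, Springer, 2018.
\bibitem{ms} G. Manno and F. Salis, \emph{$\mathbb T^n$-invariant
K\"ahler--Einstein manifolds immersed in complex projective spaces},
preprint, 2024.
\bibitem{matsushima} Y. Matsushima, \emph{Sur la structure du groupe
d'hom\'eomorphismes analytiques d'une certaine vari\'et\'e
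k\"ahl\'erienne}, Nagoya Math. J. 11 (1957), 145--150.
\bibitem{salis} F. Salis, \emph{Projectively induced rotation invariant
K\"ahler metrics}, Arch. Math. 109 (2017), 285--292.
\bibitem{smyth} B. Smyth, \emph{Differential geometry of complex
hypersurfaces}, Ann. of Math. 85 (1967), 246--266.
\bibitem{takeuchi} M. Takeuchi, \emph{Homogeneous K\"ahler submanifolds in
complex projective spaces}, Japan. J. Math. 4 (1978), 171--219.
\bibitem{tsukada} K. Tsukada, \emph{Einstein K\"ahler submanifolds with
codimension $2$ in a complex space form}, Math. Ann. 274 (1986), 503--516.
\end{thebibliography}
\end{document}
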